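\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\Klie}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tm}{\tilde{\mu}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hf}{\tfrac12}
\newcommand{\demo}{\noindent {\it \small Proof:}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Fusion and representations of twisted Yangians]{Fusion, noncompact reflections and finite dimensional representations of twisted Yangians}
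\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite dimensional simple modules of the twisted Yangians of the symmetric pairs $(\spl_{p+q},\spl_p\oplus\spl_q)$ and $(\so_{p+q},\so_p\oplus\so_q)$, $q$ even, have been classified only in special cases. We classify them in general. We fuse fundamental Yangian modules, with variable spectral parameters, with a module of the twisted Yangian, and we find exactly which specializations keep an extremal vector. This gives a rule for the change of highest weight under a noncompact simple reflection. We deduce an explicit necessary and sufficient condition on the Drinfeld polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All algebras and modules are defined over $\CC$, and $0\in\NN$.

A twisted Yangian is a coideal subalgebra of the Yangian of a simple Lie algebra $\Glie$, attached to a symmetric pair $(\Glie,\Klie)$. The first examples are due to Olshanski \cite{O}. The basic problem of their representation theory is to find the analog of Drinfeld's classification of finite dimensional simple modules. In type $A$ it was solved by Molev \cite{M1} and by Molev and Ragoucy \cite{MR}.

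Guay and Regelskis \cite{GR} defined the twisted Yangians of types $B$, $C$, $D$. Guay, Regelskis and Wendlandt \cite{GRW1} obtained the classification for $\Klie=\Glie$ and $\Klie=\mathfrak{gl}_n$. In \cite{GRW2} they turned to the pairs
$$(\spl_{p+q},\spl_p\oplus\spl_q)\quad\text{and}\quad(\so_{p+q},\so_p\oplus\so_q)\qquad(q\text{ even}).$$
They attached to each finite dimensional simple module a tuple $(\xi;P_0,\dots,P_{n-1})$ made of a complex number and of Drinfeld polynomials. They determined which tuples occur for $(\so_N,\so_{N-2}\oplus\so_2)$ and $(\so_{2n+1},\so_{2n})$. The other pairs were left open, and we know of no later classification. In this paper we settle all of them (theorem \ref{main}).

The difficulty is that $\Klie$ has a simple root $\beta$ which is not simple for $\Glie$. The rank one subquotients of the algebra do not see the integrability along $\beta$. So we change the Borel subalgebra until $\beta$ becomes simple. This requires reflections in noncompact roots, that is, roots of $\Glie$ which are not roots of $\Klie$. These reflections are not symmetries of the modules, and their effect on the highest weight has to be computed.

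For this we vary and then specialize spectral parameters, as in the fusion procedure of Hernandez \cite{H}. There a tensor product is deformed by a spectral parameter. The deformed product of highest weight modules is shown to be of highest weight, and one specializes the form generated by the highest weight vector. In \cite{H} the product comes from the Drinfeld coproduct. Here it comes from the coideal structure, which is already polynomial in the parameters and is multiplicative on highest weights (proposition \ref{psi}). We need to control the specialization. On a rank one layer, one polynomial in the parameters decides whether the lowest weight survives in the simple quotient. We find this polynomial from its behavior at infinity and from the coincidences between highest weights (lemma \ref{poly}). The reflection rule follows (theorem \ref{refl}).

The answer is shortest for $(\spl_{2n},\spl_{2k}\oplus\spl_{2n-2k})$. Put $c_k=\xi$. For $i=k-1,\dots,0$ let $c_i$ be the first of the numbers $c_{i+1}+\hf,\,c_{i+1}+\frac32,\dots$ which is not a root of $P_i$. Then the module is finite dimensional if and only if $c_0\in\hf+\NN$ (corollary \ref{symp}). In the orthogonal case there are two such passes.

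The strategy of reaching a missing simple root by reflections is borrowed from Lie superalgebras (see \cite{Se}). For super Yangians, odd reflections were studied by Molev \cite{M2} and Lu \cite{Lu}. The rank one classifications of \cite{M1,MR,GRW1,GRW2} are an input of our proof. The results of section \ref{layers} are essentially in \cite{MR,GRW1,GRW2} for one ordering of the indices. We need all orderings, so we give proofs.

Section \ref{back} contains the background. Section \ref{layers} treats highest weights of tensor products and the rank one layers. In section \ref{forms} we specialize the deformed tensor products and prove the reflection rule. Section \ref{class} contains the classification, examples and complements.

\section{Background}\label{back}

\subsection{Root data and rational functions}
Let $\Glie$ be $\so_{2n+1}$, $\spl_{2n}$ or $\so_{2n}$ (types $B$, $C$, $D$), and put respectively $\kappa=n-\hf$, $n+1$, $n-1$. Matrix indices run over $-n,\dots,n$, where $0$ occurs only in type $B$. Set $\theta_{ab}=\operatorname{sgn}(ab)$ in type $C$ and $\theta_{ab}=1$ otherwise. The transposition is $(A^t)_{ab}=\theta_{ab}A_{-b,-a}$.

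The elements $F_{ab}=E_{ab}-\theta_{ab}E_{-b,-a}$ span $\Glie$, and the $F_{aa}$ span a Cartan subalgebra $\Hlie$. The weight of $F_{ab}$ is $\epsilon_a-\epsilon_b$, where $\epsilon_{-a}=-\epsilon_a$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $1\leq i<n$ and, respectively,
$$\alpha_0=-\epsilon_1,\qquad -2\epsilon_1,\qquad -\epsilon_1-\epsilon_2.$$
We put $d_i=1$ for $i\geq1$ and, respectively, $d_0=\hf,2,1$. Let $Q^+=\sum_i\NN\alpha_i$.

For a monic rational function $P(y)$ and $\gamma\in\CC$ we write
$$[P]_d=\frac{P(y+d/2)}{P(y-d/2)},\qquad b_\gamma(y)=\frac{\gamma+y}{\gamma-y}.$$
The function $[P]_d$ determines $P$. We have $b_{-\gamma}=b_\gamma^{-1}$ and
\begin{equation}\label{shift}
[y^2-c^2]_d\;b_{c-d/2}=b_{c+d/2}.
\end{equation}

\begin{lem}\label{sigma}
There is a monic even rational function $\Sigma=\Sigma_d(\gamma,\delta)$ with $[\Sigma]_d=b_\gamma b_\delta$ if and only if $\gamma+\delta=ld$ with $l\in\ZZ$. In this case
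$$\Sigma=\prod_{j=1}^{l}\big(y^2-(\gamma+\tfrac d2-jd)^2\big)\quad(l\geq0),\qquad
\Sigma^{-1}=\prod_{j=0}^{-l-1}\big(y^2-(\gamma+\tfrac d2+jd)^2\big)\quad(l<0).$$
\end{lem}

\demo The coefficients of $y^{-1}$ give $d\deg\Sigma=2(\gamma+\delta)$, and $\deg\Sigma$ is even. The converse and the formulas follow from (\ref{shift}).\qed

\medskip

Let $P$ be a monic even polynomial and $c\in\CC$. The pair $(P,c)$ is called \emph{reduced} if $P(c)\neq0$. As long as $P(c)=0$, replace $(P,c)$ by $(P/(y^2-c^2),\,c+d)$. The reduced pair obtained at the end is denoted by $\red_d(P,c)$. By (\ref{shift}) this process does not change $[P]_d\,b_{c-d/2}$. By lemma \ref{sigma} this function comes from only one reduced pair.

\subsection{The extended Yangian}
We recall results of \cite{AMR}. Let $\mathsf P=\sum E_{ab}\otimes E_{ba}$, $\mathsf Q=\sum\theta_{ab}E_{ab}\otimes E_{-a,-b}$ and $R(u)=1-\mathsf P/u+\mathsf Q/(u-\kappa)$. The Hopf algebra $X$ is generated by the coefficients of the series $t_{ab}(u)=\delta_{ab}+\sum_{r\geq1}t_{ab}^{(r)}u^{-r}$, with the relations
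$$R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).$$
It contains $U(\Glie)$. The matrix $T^t(u+\kappa)$ is a central series times $T(u)^{-1}$. For $\deg t^{(r)}_{ab}=r-1$ we have $\gr X=U(\Glie[\tau])\otimes\CC[\zeta_1,\zeta_2,\dots]$, and the symbol of $t_{ab}^{(r)}$ is $F_{ab}\tau^{r-1}+\hf\delta_{ab}\zeta_r$.

A module $M$ over an algebra containing $\Hlie$ will be called a \emph{top module} if $M=\bigoplus_{\gamma\in Q^+}M_{\lambda-\gamma}$ and $\dim M_\lambda=1$ for some $\lambda\in\Hlie^*$. A nonzero vector of $M_\lambda$ is a \emph{top vector}. We denote by $\Top(M)$ the simple subquotient in which the weight $\lambda$ occurs.

The simple top $X$-modules are classified by the eigenvalues $\lambda_a(u)$ of the $t_{aa}(u)$ on a top vector. The only constraints are
\begin{equation}\label{cons}
\lambda_{-i}(u+\kappa-n+i)\,\lambda_i(u)=\lambda_{-i-1}(u+\kappa-n+i)\,\lambda_{i+1}(u)
\end{equation}
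for $1\leq i<n$, and also for $i=0$ in type $B$. For these $i$ set
$$\Psi_i(y)=(\lambda_i/\lambda_{i+1})\big(y+\tfrac{n-i-\kappa}2\big).$$
Set $\Psi_0=\lambda_{-1}/\lambda_1$ in type $C$ and $\Psi_0=\lambda_{-1}/\lambda_2$ in type $D$. Then $\lambda_n$ and the $\Psi_i$ are arbitrary series with constant term $1$. The module is finite dimensional if and only if $\Psi_i=[Q_i]_{d_i}$ for monic polynomials $Q_i$, and then $\langle\lambda,\alpha_i^\vee\rangle=\deg Q_i$.

For a top module $V$ and $j\leq n$, let $V^{(j)}$ be the sum of the weight spaces whose weight agrees with $\lambda$ on the $F_{aa}$, $a>j$. On $V^{(j)}$ the submatrix $T_{[j]}=(t_{ab})_{|a|,|b|\leq j}$ satisfies the relations of the extended Yangian of rank $j$ \cite[Section 5]{AMR}.

\subsection{Twisted Yangians}
Fix signs $g_a=g_{-a}\in\{\pm1\}$. Let $c=\frac14\sum_ag_a$ and let $G(u)$ be the diagonal matrix with entries $(c-g_au)/(c-u)$. The (extended) twisted Yangian $\B\subset X$ of \cite{GR} is generated by the coefficients $s_{ab}^{(r)}$ of the entries of
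$$S(u)=T(u-\kappa/2)\,G(u)\,T^t(-u+\kappa/2).$$
It contains the Lie algebra $\Klie$ spanned by the $F_{ab}$ with $g_a=g_b$. A simple root, or its node, is \emph{compact} if it is a root of $\Klie$.

The algebra $\B$ is a left coideal: $\Delta S=T^{[1]}S^{[2]}(T^t)^{[1]}$, with the same arguments as above. So $V\otimes M$ is a $\B$-module for an $X$-module $V$ and a $\B$-module $M$. The \emph{trivial module} is given by $S(u)=G(u)$. If $h(u)=h(\kappa-u)$ has constant term $1$, then $S(u)\mapsto h(u)S(u)$ is an automorphism of $\B$, called a \emph{twist}. It is induced by a rescaling of $T(u)$, and $h(u)=1+O(u^{-2})$.

We use two theorems of \cite{GR}. First, $S(u)$ satisfies the reflection equation
\begin{equation}\label{re}
R(u-v)S_1(u)R(u+v)S_2(v)=S_2(v)R(u+v)S_1(u)R(u-v).
\end{equation}
Second,
\begin{equation}\label{pbw}
\gr\B=U(\Glie[\tau]^\rho)\otimes\CC[\zeta_2,\zeta_4,\dots],
\end{equation}
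where $\Glie[\tau]^\rho$ is spanned by the $F_{ab}\tau^r$ with $g_ag_b=(-1)^r$. Up to a constant when $r=1$, the symbol of $s_{ab}^{(r)}$ is
$$(g_b-(-1)^rg_a)F_{ab}\tau^{r-1}+\hf(1+(-1)^r)\delta_{ab}\,g_a\zeta_r.$$
So $\B$ has a basis of ordered monomials in two families of generators. The \emph{root generators} are the $s_{ab}^{(r)}$ with $g_ag_b=(-1)^{r-1}$, for one pair $(a,b)$ per root. The \emph{diagonal generators} are the $s_{aa}^{(2r-1)}$ for $1\leq a\leq n$ and the $s_{nn}^{(2r)}$.

A permutation of the indices commuting with $a\mapsto-a$ (and preserving the positive indices in type $C$) presents the same algebra $\B$ with permuted signs. We call this a \emph{reindexing}. Everything up to section \ref{forms} is valid for any sequence of signs.

\begin{prop}\label{hw}
1) A simple top $\B$-module is determined by the eigenvalues $\mu_a(u)$ of the $s_{aa}(u)$, $1\leq a\leq n$, on a top vector.

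2) It is isomorphic to $\Top(V)$ for some simple top $X$-module $V$.

3) Every finite dimensional simple $\B$-module is a top module.
\end{prop}

\demo Order the generators as negative, diagonal, positive. This gives 1) by the usual argument. It also shows that a weight vector which is killed by the positive generators, and is an eigenvector of the diagonal ones, generates a top module.

The eigenvalues of the diagonal generators on top vectors of $X$-modules are polynomial functions of the coefficients of the $\lambda_a(u)$. Their symbols show that they belong to a system of free generators of the algebra of such functions. So they take arbitrary values, and 2) follows.

In particular they are algebraically independent. Hence the commutator of two diagonal generators, which kills all top vectors of $X$-modules, lies in the left ideal generated by the positive generators. So the diagonal generators have a common eigenvector in a maximal weight space of a finite dimensional simple module. This gives 3).\qed

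\section{Highest weights and rank one layers}\label{layers}

\subsection{Reduction to a smaller rank}
For a matrix $A(u)$ and $0\leq j\leq n$ (with $j=0$ only in type $B$) put
$$A^{(j)}=(A_{ab})_{|a|,|b|\leq j}+\frac{1}{2u-n+j}\Big(\sum_{a>j}A_{aa}\Big)\mathrm{Id}.$$
In this subsection $T=T(u-\kappa/2)$ and $T'=(t'_{ab})=T^t(-u+\kappa/2)$.

\begin{lem}\label{block}
Let $V$ be a top $X$-module and $K(u)$ a diagonal matrix of scalar series. On $V^{(j)}$ we have $(TKT')^{(j)}=T_{[j]}\,K^{(j)}\,T'_{[j]}$.
\end{lem}

\demo The defining relations give $T_1R(2u)T_2'=T_2'R(2u)T_1$, that is
$$t_{il}t'_{kh}-\frac{\delta_{kl}}{2u}\sum_bt_{ib}t'_{bh}\pm\frac{t_{i,-k}t'_{-l,h}}{2u-\kappa}
=t'_{kh}t_{il}-\frac{\delta_{ih}}{2u}\sum_bt'_{kb}t_{bl}\pm\frac{t'_{k,-i}t_{-h,l}}{2u-\kappa}.$$
An operator whose weight is negative on $\sum_{a>j}F_{aa}$ kills $V^{(j)}$. We drop every product which ends with such an operator. Put $m=n-j$ and, for $a>j$,
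$$X_a=(t_{ia}t'_{ah})_{|i|,|h|\leq j},\qquad Y_a=\sum_{b>j}t_{ba}t'_{ab},\qquad Z_a=\sum_{b>j}t'_{ab}t_{ba}.$$
Taking $k=l=a$ and $|i|,|h|\leq j$, we get
$$2uX_a=T_{[j]}T'_{[j]}+\sum_{b>j}X_b-Z_a\mathrm{Id}.$$
Taking $k=l=a$ and summing over $i=h>j$, we get
$$2uY_a-\sum_{b>j}Y_b=(2u-m)Z_a.$$
So $U_a=X_a+(2u-m)^{-1}Y_a\mathrm{Id}$ satisfies $2uU_a=T_{[j]}T'_{[j]}+\sum_{b>j}U_b$. Hence $U_a=(2u-m)^{-1}T_{[j]}T'_{[j]}$ for all $a>j$. Finally
$$(TKT')^{(j)}=T_{[j]}K_{[j]}T'_{[j]}+\sum_{a>j}K_{aa}U_a.\qquad\qed$$

Put $x=u-(n-j)/2$ and $c_j=\frac14\sum_{|a|\leq j}g_a$. A direct computation gives
\begin{equation}\label{gj}
G^{(j)}_{aa}=\frac{u\,(c_j-g_ax)}{x\,(c-u)}.
\end{equation}
So on $V^{(j)}$ the matrix $S^{(j)}$ is a scalar series times the generating matrix, in the variable $x$, of the twisted Yangian of rank $j$ with signs $(g_a)_{|a|\leq j}$.

\subsection{The series $\psi_i$}
Let $M$ be a top $\B$-module, with eigenvalues $\mu_a(u)$ on a top vector. As in \cite{MR,GRW1}, set
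$$\tm_j=(2u-n+j)\mu_j+\sum_{a>j}\mu_a .$$
Let $\nu_j$ be the quotient of $\tm_j$ by the same series for the trivial module. For $1\leq i<n$, and for $i=0$ in type $B$, we define
$$\psi_i(y)=(\tm_i/\tm_{i+1})\big(y+\tfrac{n-i}2\big).$$
In type $C$ we put $\psi_0(y)=\nu_1(\kappa/2-y)/\nu_1(\kappa/2+y)$. In type $D$ the exchange of the indices $1$ and $-1$ preserves $Q^+$, and $\psi_0$ is the series $\psi_1$ computed after this exchange.

Let $k_a$ be the eigenvalues of the diagonal entries of $S^{(i+1)}$ on a top vector, and let $x=u-(n-i-1)/2$. Then
\begin{equation}\label{kk}
\tm_{i+1}=2x\,k_{i+1},\qquad \tm_i=(2x-1)k_i+k_{i+1}.
\end{equation}
So, when $\psi_i$ is defined as a ratio $\tm_i/\tm_{i+1}$, we have $y=x-\hf$ and
\begin{equation}\label{kb}
k_i/k_{i+1}=b_\gamma(x)\iff\psi_i=b_{\gamma-1/2}.
\end{equation}

\begin{prop}\label{psi}
1) For a top $X$-module $V$ and a top $\B$-module $M$,
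$$\psi_i(V\otimes M)=\frac{\Psi_i(y)}{\Psi_i(-y)}\,\psi_i(M).$$

2) For the trivial module, $\psi_i=1$ at a compact node, and $\psi_i$ is of the form $b_{\xi-d_i/2}$ at a noncompact node. Moreover $\xi=0$ at node $0$, and at node $1$ in types $C$ and $D$.

3) The tuples $(\psi_i)$ of simple top modules are exactly the tuples of series in $y^{-1}$ such that $\psi_i(y)\psi_i(-y)=1$, with constant term $1$ at the compact nodes and $-1$ at the others. The tuple determines the module up to a twist.
\end{prop}

\demo By weights, only the diagonal entries of $S^{[2]}$ contribute to the action of $s_{aa}(u)$ on the product of the top vectors. So lemma \ref{block}, applied to $K=\operatorname{diag}(\mu_a(M))$, gives
\begin{equation}\label{mult}
\tm_j(V\otimes M)=\lambda_j(u-\kappa/2)\,\lambda_{-j}(\kappa/2-u)\,\tm_j(M).
\end{equation}
With (\ref{cons}) this proves 1). Part 2) follows from (\ref{gj}), (\ref{kk}) and (\ref{kb}). The first assertion of 3) follows from 1), 2) and proposition \ref{hw}.

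In type $D$, the same formulas show that
\begin{equation}\label{psiD}
\psi_0(y)=\psi_1^{\mathrm{triv}}(y)\;\nu_1(\kappa/2-y)/\nu_2(\kappa/2+y).
\end{equation}
In type $B$, (\ref{mult}) shows that $\nu_0(u)=\nu_0(\kappa-u)$. So in all types, two modules with the same $\psi_i$ have series $\tm_j$ which differ by a common factor $h$ with $h(u)=h(\kappa-u)$. We conclude with proposition \ref{hw}.\qed

\subsection{Layers}
The \emph{$i$-th layer} of a top module $L$ is $L_{\langle i\rangle}=\bigoplus_{l\geq0}L_{\lambda-l\alpha_i}$.

\begin{defi}
The series $\psi_i$ is admissible if, for some monic even polynomial $P$,
$$\psi_i=[P]_{d_i}\ \ \text{($i$ compact)},\qquad \psi_i=[P]_{d_i}\,b_{\xi-d_i/2}\ \text{ with }\xi\in\CC\ \ \text{($i$ noncompact)}.$$
\end{defi}

\begin{prop}\label{rankone}
Let $L$ be a simple top $\B$-module.

1) The layer $L_{\langle i\rangle}$ is finite dimensional if and only if $\psi_i$ is admissible.

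2) If $i$ is noncompact and $\psi_i=b_{\xi-d_i/2}$, then $\dim L_{\langle i\rangle}=1$.
\end{prop}

\demo In type $D$, node $0$ is node $1$ after a reindexing, so we may leave it aside. Write $L=\Top(V)$. By (\ref{pbw}), the layer is generated from the top vector by the root generators of weight $-\alpha_i$. Any nonzero weight vector of the layer is brought back to the top by those of weight $\alpha_i$. So the layer is a simple highest weight module over each of the rank one algebras below, and it suffices to quote their classification.

Let $i\geq1$. By lemma \ref{block}, $S^{(i+1)}$ satisfies the equation (\ref{re}) of rank $i+1$. Take the entries with row and column indices in $\{i,i+1\}$, and apply them to the layer. The terms in $\mathsf Q$ vanish or end with an entry $(a,b)$ of $S^{(i+1)}$ such that $a<i\leq b$. Such an entry kills the layer, as its weight has a positive coefficient on a simple root other than $\alpha_i$. The sums coming from $\mathsf P$ reduce to $\{i,i+1\}$ for the same reason. Hence this $2\times2$ block satisfies the reflection equation for $R(u)=1-\mathsf P/u$.

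Up to a scalar series, we get a module over the algebra $\mathcal B(2,0)$ or $\mathcal B(2,1)$ of \cite{MR}. By \cite[Section 4]{MR} it is finite dimensional if and only if
$$\frac{(2x-1)k_i+k_{i+1}}{2x\,k_{i+1}}=\frac{\bar P(x+1)}{\bar P(x)},\quad\text{respectively}\quad\frac{\bar P(x+1)}{\bar P(x)}\cdot\frac{\gamma-x}{\gamma+x-1},$$
for a monic polynomial $\bar P(x)=\bar P(2-x)$ and some $\gamma\in\CC$. By (\ref{kk}) this is admissibility. The one dimensional solution $\operatorname{diag}(b_\xi(x),1)$ gives 2).

Let $i=0$ in type $B$. Then $S^{(1)}$ gives a module over the twisted Yangian of $(\so_3,\so_3)$ or $(\so_3,\so_2)$. By \cite{GRW1,GRW2} the criterion is the one just displayed, with $\bar P(x+\hf)/\bar P(x)$ in place of $\bar P(x+1)/\bar P(x)$ and with $\bar P(x)=\bar P(\frac32-x)$. The modules with $\bar P=1$ are one dimensional.

Let $i=0$ in type $C$. This node is compact. The matrix $R(u)$ of $\spl_2$ is proportional to $1-2\mathsf P/u$, and $S^{(1)}$ is proportional to $T_{[1]}(y)T_{[1]}^t(-y)$. In the variable $v=y/2$ this is the generating matrix of Olshanski's algebra $Y^-(2)$, with highest weight $\mu(v)=\nu_1(\kappa/2+y)$. By \cite{M1} the module is finite dimensional if and only if $\mu(-v)/\mu(v)=\bar P(v+1)/\bar P(v)$ for a monic polynomial $\bar P(v)=\bar P(1-v)$. This is again admissibility.\qed

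\section{Specializations and noncompact reflections}\label{forms}

In this section $i$ is a noncompact node, with $i\geq1$ in type $D$, and $d=d_i$. The \emph{reflection at $i$} is the reindexing which exchanges $i$ with $i+1$ and $-i$ with $-i-1$. For $i=0$ in type $B$, it exchanges $1$ with $-1$. It replaces $Q^+$ by $s_i(Q^+)$.

\subsection{Statement of the reflection rule}

\begin{thm}\label{refl}
Let $L$ be a simple top $\B$-module such that $\psi_i=[P]_d\,b_{\xi-d/2}$, where $(P,\xi)$ is reduced and $\deg P=2r$.

1) The lowest weight of $L_{\langle i\rangle}$ is $\lambda-r\alpha_i$. After the reflection at $i$, the module $L$ is a top module with this top weight.

2) Its new series are $\psi_i'=[P]_d\,b_{-\xi-d/2}$ and, for $j\neq i$,
$$\psi_j'=\begin{cases}
\psi_j&\text{if }\langle\alpha_j,\alpha_i^\vee\rangle=0,\\
\psi_j\,b_\xi&\text{if }\langle\alpha_j,\alpha_i^\vee\rangle=-1,\\
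\psi_j\,b_{\xi+d/2}\,b_{\xi-d/2}&\text{if }\langle\alpha_j,\alpha_i^\vee\rangle=-2.
\end{cases}$$
\end{thm}

\subsection{The cyclic form and its specializations}
Let $V$ be a finite dimensional simple $X$-module with $Q_i=y$ and $Q_j=1$ for $j\neq i$. Let $V(z)$ be its pullback by $T(u)\mapsto T(u-z)$. Let $M$ be a simple top $\B$-module with $\psi_i(M)=b_{\xi-d/2}$. By proposition \ref{rankone}, its $i$-th layer is spanned by a top vector $v_M$. We consider
$$N=V(z_1)\otimes\cdots\otimes V(z_r)\otimes M$$
as a module over $\B\otimes\A$, where $\A=\CC[z_1,\dots,z_r]$. Let $v$ be the product of the top vectors.

As in \cite{H}, we take the form $\tilde N=(\B\otimes\A)v$. Its specialization at $a\in\CC^r$ is a top module generated by $v$. We denote its simple quotient by $L(a)$. This is also $\Top(N|_{z=a})$. By proposition \ref{psi},
\begin{equation}\label{fus}
\psi_i(L(a))=\Big[\prod_{l=1}^r(y^2-a_l^2)\Big]_d\,b_{\xi-d/2},\qquad\psi_j(L(a))=\psi_j(M)\quad(j\neq i).
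\end{equation}
The $i$-th layer of $N|_{z=a}$ is $(\CC^2)^{\otimes r}\otimes v_M$. Its lowest weight space is a line, and lies $r$ steps below the top. We have to decide when this line survives in $L(a)$.

Put $E=s^{(2)}_{i,i+1}$ and $F=s^{(2)}_{i+1,i}$. There is a polynomial $f\in\A$ such that $E^rF^rv=fv$.

\begin{lem}\label{poly}
The polynomial $f$ is a nonzero constant times $\prod_{l=1}^r(z_l^2-\xi^2)$.
\end{lem}

\demo We first look at large values of the parameters. The shift by $z$ fixes $t^{(1)}_{ab}$ and sends $t_{ab}^{(2)}$ to $t_{ab}^{(2)}+zt_{ab}^{(1)}$. So, up to operators which do not depend on $z$, the elements $E$ and $F$ act on $N$ as
$$(g_{i+1}-g_i)\sum_lz_lF_{i,i+1}^{[l]}\qquad\text{and}\qquad(g_i-g_{i+1})\sum_lz_lF_{i+1,i}^{[l]},$$
where $[l]$ indicates the $l$-th factor. Here $g_i\neq g_{i+1}$, and the top vector of $V$ generates a two dimensional module over the $\mathfrak{sl}_2$ of $\alpha_i$. Hence $f$ has degree $2r$, and its part of degree $2r$ is a nonzero multiple of $z_1^2\cdots z_r^2$.

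Next, $f(a)$ is the eigenvalue of $E^rF^r$ on a top vector of $L(a)$. By (\ref{fus}), the change of $a_l$ into $-a_l$ changes $L(a)$ only by a twist. A twist fixes $E$ and $F$. So $f$ is even in each variable.

Finally let $a_l=\xi$. By (\ref{shift}), the factor $y^2-a_l^2$ can be removed from (\ref{fus}) if $\xi$ is replaced by $\xi+d$. So, up to a twist, $L(a)$ is also obtained from $r-1$ fundamental modules and from a module whose $i$-th layer is a line. Its layer then has no weight $r$ steps below the top, and $f(a)=0$.

So $f$ is divisible by each $z_l^2-\xi^2$, and we conclude by comparing degrees.\qed

\begin{rem}
The fact that $f\neq0$ is a weak form, on one layer, of the generic cyclicity theorem of \cite{H}. The factorization of $f$ recalls the boundary factor in Tsuchiya's determinant \cite{T}.
\end{rem}

\subsection{End of the proof of theorem \ref{refl}}
Write $P=\prod_l(y^2-a_l^2)$. By proposition \ref{psi} we can choose $M$ so that $L=L(a)$. As $P(\xi)\neq0$, lemma \ref{poly} gives $f(a)\neq0$. So $F^rv$ is nonzero in $L$.

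In $N|_{z=a}$ this vector is a multiple of $v'\otimes\cdots\otimes v'\otimes v_M$, where $v'$ is the lowest vector of $V_{\langle i\rangle}$. After the reflection, $v'$ is a top vector of $V$. The vector $v_M$ is still a top vector of $M$, since it is killed by all root generators with weight in $s_i(Q^+)$. This proves 1).

The reflection is the conjugation of $T(u)$ by an element of the connected group of $\Glie$. So it does not change the isomorphism class of the finite dimensional module $V(a_l)$, nor its series $\Psi_j$. By proposition \ref{psi} it remains to prove 2) for $M$. The top vector is unchanged, so the reflection just permutes the series $\mu_a$.

\emph{Suppose that $i\geq1$.} By (\ref{kb}) we have $k_i/k_{i+1}=b_\xi(x)$, with $x=u-(n-i-1)/2$. The reflection exchanges $k_i$ and $k_{i+1}$. So $\psi'_i=b_{-\xi-1/2}$, and (\ref{kk}) gives
\begin{equation}\label{swap}
\tm_{i+1}'=\tm_{i+1}\,b_\xi(x),\qquad\tm_i'=\tm_i/b_\xi(x-1),\qquad\tm_j'=\tm_j\quad(j\neq i,i+1).
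\end{equation}
The variable $y$ is $x$ for the node $i+1$ and $x-1$ for the node $i-1$. This proves the rule at all nodes, except node $0$ in types $C$ and $D$.

For node $0$ and $i\geq2$ there is nothing new: in type $C$ the series $\nu_1$ is unchanged, and in type $D$ we exchange the indices $\pm1$. So let $i=1$. Formula (\ref{swap}) also applies to the trivial module, with $\xi=0$.

In type $C$ we have $x-1=y+\hf$, where $y=u-\kappa/2$. So $\tm_1(\kappa-u)/\tm_1(u)$ is multiplied by
$$b_\xi(y+\hf)\,b_\xi(y-\hf)=b_{\xi+1/2}(y)\,b_{\xi-1/2}(y).$$
This factor equals $1$ for the trivial module, which gives the rule for $\psi_0$.

In type $D$ the substitution $u\mapsto\kappa-u$ sends $x$ to $1-x$. So $\tm_1(\kappa-u)/\tm_2(u)$ is unchanged, both for $M$ and for the trivial module. The series $\psi_1^{\mathrm{triv}}=b_{-1/2}$ is unchanged too. By (\ref{psiD}), $\psi_0'=\psi_0$.

\emph{Suppose that $i=0$ in type $B$.} The new layer of $M$ is a line. By proposition \ref{rankone} and part 1), we have $\psi_0'=b_{\xi'-1/4}$ for some $\xi'$. Compare the coefficients of $y^{-1}$ in proposition \ref{psi}: they show that $\xi$ is the eigenvalue of $-F_{11}$ on $v_M$, and that $\xi'$ is the eigenvalue of $-F_{-1,-1}$. So $\xi'=-\xi$.

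By (\ref{kb}), $k_0/k_1=b_{\xi+1/4}(x)$ and $k_0/k_{-1}=b_{-\xi+1/4}(x)$. Hence $\tm_1$ is multiplied by
$$k_{-1}/k_1=b_{\xi+1/4}(x)\,b_{\xi-1/4}(x).$$
The $\tm_j$ with $j\geq2$ are unchanged, and $x$ is the variable $y$ of node $1$.\qed

\section{Classification of finite dimensional simple modules}\label{class}

\subsection{Statement of the main result}
From now on $g_a=1$ for $|a|\leq k$ and $g_a=-1$ for $|a|>k$. We consider the three cases
\begin{align*}
(C)\quad&\Klie=\spl_{2k}\oplus\spl_{2n-2k},&&1\leq k\leq n-1,\\
(D)\quad&\Klie=\so_{2k}\oplus\so_{2n-2k},&&2\leq k\leq n-2,\\
(B)\quad&\Klie=\so_{2k+1}\oplus\so_{2n-2k},&&0\leq k\leq n-2.
\end{align*}
These are the pairs of the introduction for which $\Klie$ is semisimple. The others have a summand $\so_2$ and are covered by \cite{GRW2}.

The only noncompact node is $k$. Let $(\xi;P_0,\dots,P_{n-1})$ be a tuple where the $P_i$ are monic even polynomials and $P_k(\xi)\neq0$. Up to a twist, there is a unique simple top module $L(\xi;P)$ with
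$$\psi_i=[P_i]_{d_i}\quad(i\neq k),\qquad\psi_k=[P_k]_{d_k}\,b_{\xi-d_k/2}.$$
These tuples are those of \cite{GRW2}, up to affine changes of variables and a renumbering. We attach to a tuple two sequences of numbers.

\emph{First pass.} Put $(R_k,\xi_k)=(P_k,\xi)$ and
$$(R_i,\xi_i)=\red_1(P_i,\,\xi_{i+1}+\hf)\qquad(i=k-1,\dots,1).$$
In case $(B)$ with $k\geq1$, also put $(R_0,\xi_0)=\red_{1/2}(P_0,\,\xi_1+\frac14)$.

\emph{Second pass} (cases $(B)$ and $(D)$, $k\geq1$). Put $\hat P_{k+1}=P_{k+1}$ and
$$\hat P_i=R_i\,\Sigma_1(\xi_{i-1},-\xi_i-\hf)\qquad(2\leq i\leq k).$$
These are polynomials, since $\xi_{i-1}-\xi_i-\hf\in\NN$. Put $\eta_{k+2}=\xi$. For $i=k+1,\dots,2$, let $\eta_i$ be the second component of $\red_1(\hat P_i,\,\eta_{i+1}+\hf)$.

In case $(B)$ we finally put $\hat P_1=R_1\Sigma_1(\eta_2,-\xi_1-\hf)$ if $k\geq1$, and $\hat P_1=P_1$ if $k=0$. This is defined because $\eta_2-\xi_1-\hf\in\ZZ$.

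\begin{thm}\label{main}
Up to twists, the finite dimensional simple $\B$-modules are the modules $L(\xi;P)$ which satisfy the following condition, and each of them occurs once.

$(C)$ $\xi_1\in\ZZ$ and $P_0\,\Sigma_2(\xi_1+\hf,\xi_1-\hf)$ is a polynomial.

$(D)$ $2\xi\in\ZZ$ and $P_0\,\Sigma_1(\xi_2,\eta_2)$ is a polynomial.

$(B)$ $2\xi_0\in\ZZ$ and $\hat P_1\,\Sigma_1(\xi_0+\frac14,\xi_0-\frac14)$ is a polynomial.
\end{thm}

The case $(B)$ with $k=0$ was classified in \cite{GRW2}.

\subsection{Preliminary results}
The simple roots of $\Klie$ are the $\alpha_i$ with $i\neq k$, together with $\beta=-2\epsilon_{k+1}$ in case $(C)$ and $\beta=-\epsilon_{k+1}-\epsilon_{k+2}$ in the other cases.

\begin{lem}\label{weights}
The weight spaces of $L=L(\xi;P)$ are finite dimensional.
\end{lem}

\demo Filter $L$ by applying the filtration of $\B$ to a top vector $v$. By (\ref{pbw}), $\gr L=U(\mathfrak n^-[\tau]^\rho)v$, where $\mathfrak n^-$ is the sum of the negative root spaces.

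The layers of $L$ are finite dimensional by proposition \ref{rankone}. So the elements of $\Glie[\tau]^\rho$ of weight $-\alpha_i$ and of large degree kill $v$ in $\gr L$. Taking brackets, we see that all elements of $\mathfrak n^-[\tau]^\rho$ of large degree kill $v$. The result follows from the Poincar\'e--Birkhoff--Witt theorem.\qed

\begin{lem}\label{integ}
Suppose that $L=L(\xi;P)$ is a top module after some reindexing for which $\beta$ is a simple root. Then $L$ is finite dimensional if and only if the series of the node $\beta$ is admissible.
\end{lem}

\demo The condition is necessary by proposition \ref{rankone}. Suppose that it holds. Then each simple root $\alpha$ of $\Klie$ is a node with a finite dimensional layer, for one of the two indexings. So the root vectors of weights $\pm\alpha$ are nilpotent on a vector which generates $L$. Their adjoint action on $\B$ is locally nilpotent, so they are locally nilpotent on $L$.

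Hence the set of weights of $L$ is stable under the Weyl group $W_\Klie$. As $\Klie$ is semisimple of rank $n$, every $W_\Klie$-orbit has sum zero. So a weight $\omega$ of $L$ satisfies
$$0\leq\lambda-\omega\leq\sum_{w\in W_\Klie}(\lambda-w\omega)=|W_\Klie|\,\lambda$$
for the order defined by $Q^+$. Therefore $L$ has finitely many weights, and we conclude with lemma \ref{weights}.\qed

\subsection{End of the proof of theorem \ref{main}}
By propositions \ref{hw}, \ref{psi} and \ref{rankone}, a finite dimensional simple module is a twist of $L(\xi;P)$ for a unique tuple. Now let the tuple be arbitrary. We apply theorem \ref{refl} until $\beta$ is simple.

We first reflect at the nodes $k,k-1,\dots,1$ (at none if $k=0$). This moves the index $k+1$ to the position $1$, across indices of the opposite sign, so each of these nodes is noncompact when it is used. When the node $i<k$ is reached, its series is $[P_i]_1b_{\xi_{i+1}}$. Its reduced pair is therefore $(R_i,\xi_i)$. At the end, the series of the nodes $1$, $i$ (for $2\leq i\leq k$) and $k+1$ are
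$$[R_1]_1\,b_{-\xi_1-1/2},\qquad[R_i]_1\,b_{-\xi_i-1/2}\,b_{\xi_{i-1}}=[\hat P_i]_1,\qquad[P_{k+1}]_1\,b_\xi.$$

In case $(C)$, the root $\beta$ is now the node $0$. Its series is $[P_0]_2\,b_{\xi_1+1/2}\,b_{\xi_1-1/2}$.

In the other cases we next reflect at the nodes $k+1,k,\dots,2$ (at none if $k=0$). This moves the index $k+2$ to the position $2$. When the node $i$ is reached, it is noncompact with series $[\hat P_i]_1b_{\eta_{i+1}}$. So the parameter of its reduced pair is $\eta_i$.

In case $(D)$, the root $\beta$ is now the node $0$. This node is joined only to the node $2$, which has been used twice. So its series is $[P_0]_1\,b_{\xi_2}\,b_{\eta_2}$. As $\eta_2-\xi_2\in\ZZ$, we have $\xi_2+\eta_2\in\ZZ$ if and only if $2\xi\in\ZZ$.

In case $(B)$, the node $1$ now has series $[\hat P_1]_1$, and the node $0$ is noncompact. If $k\geq1$ its series is $[P_0]_{1/2}\,b_{\xi_1}$. So its reduced pair is $(R_0,\xi_0)$ for every $k$. We reflect at the node $0$. Then $\beta$ is the node $1$, and its series is $[\hat P_1]_1\,b_{\xi_0+1/4}\,b_{\xi_0-1/4}$.

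In each case $\beta$ is compact. By lemma \ref{sigma}, the condition of the theorem says exactly that its series is admissible. We conclude with lemma \ref{integ}.\qed

\subsection{The symplectic case and examples}

\begin{cor}\label{symp}
In case $(C)$, put $c_k=\xi$. For $i=k-1,\dots,0$, let $c_i$ be the first element of $c_{i+1}+\hf+\NN$ which is not a root of $P_i$. Then $L(\xi;P)$ is finite dimensional if and only if $c_0\in\hf+\NN$.
\end{cor}

\demo We have $c_0\in\hf+\ZZ$ if and only if $\xi_1\in\ZZ$, and we may assume this. The division by $y^2-c^2$ with $c<0$ does not affect the roots in the interval $(c,0]$. So, by induction, for each $i\geq1$ either $c_i=\xi_i\leq0$ or both numbers are positive.

If $\xi_1\geq0$, both conditions hold. If $\xi_1<0$, then $\Sigma_2(\xi_1+\hf,\xi_1-\hf)^{-1}$ is the product of the $y-a$ over the $a\in\hf+\ZZ$ with $|a|<|\xi_1|$. It divides the even polynomial $P_0$ if and only if $c_0>0$.\qed

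\medskip

\noindent{\it Examples.} 1) Suppose that all $P_i=1$. The condition is $\xi+\frac{k-1}2\in\NN$ in case $(C)$, and $\xi+\frac{k-1}2\in\hf\NN$ in case $(D)$. The smallest value gives the trivial module.

2) Consider $(\so_8,\so_4\oplus\so_4)$, so $n=4$ and $k=2$. Take $\xi=-\frac32$ and $P_2=1$. Theorem \ref{main} says that $L(\xi;P)$ is finite dimensional if and only if one of $P_0,P_1,P_3$ is divisible by $y^2(y^2-1)$, or two of them are divisible by $y^2-1$. This condition is invariant under triality, although the three polynomials play different roles in the two passes.

\subsection{Complements}
The pairs $(\so_{p+q},\so_p\oplus\so_q)$ with $p$ and $q$ both odd are not of equal rank. They lie outside the setting of \cite{GRW2} and are not treated here.

The rule of theorem \ref{refl} involves only the Cartan matrix, so it makes sense for every symmetric pair of equal rank. We expect it to give the classification for the exceptional pairs as well. A proof would need a substitute for lemma \ref{block}, which relies on the matrix presentation.

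\end{document}
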